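\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ent}{\mathsf{H}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Curved Furstenberg sets with regular fibres]{Curved Furstenberg sets with regular fibres, and restricted projections of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a circular $(u,v)$-Furstenberg set has dimension at least $\min\{u+v,\frac{3u+v}{2},2u+\frac v3,u+1\}$ if the subsets of the circles have equal Hausdorff and packing dimension $u$. The family of circles is arbitrary. This is one case of a theorem on jets of any order of curves with any number of parameters, whose discretised form is sharp in all cases. We deduce a restricted projection theorem of every rank in $\R^n$, for arbitrary Borel sets and exact dimensional measures on the parameters.
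\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $0<u\le1$ and $0<v\le3$. A \emph{circular $(u,v)$-Furstenberg set} is a set $F\subseteq\R^2$ for which there is a family of circles, of Hausdorff dimension at least $v$, each of which meets $F$ in Hausdorff dimension at least $u$. We say that $F$ has \emph{regular fibres} if each of these intersections contains a set whose Hausdorff and packing dimensions both equal $u$. The same terms apply to sine waves and to cinematic curves, as defined in \cite{GHORT}. For these three classes our result is as follows.

\begin{theorem}\label{circles}
A circular, sine wave or cinematic $(u,v)$-Furstenberg set $F$ with regular fibres satisfies
\begin{equation}\label{circlebound}
\dim F\ge\min\left\{u+v,\ \frac{3u+v}{2},\ 2u+\frac v3,\ u+1\right\}.
\end{equation}
\end{theorem}

For circles and general fibres, the lower bound $u+\frac v3$ is due to Liu \cite{liu}, and $u+\min\{u,v\}$ to F\"assler, Liu and Orponen \cite{FLO}. Zahl \cite{zahl} extended the latter to smooth families with tangencies of bounded order. Green, Harris, Ou, Ren and Tammen \cite{GHORT} obtained $\min\{4u+v-3,u+1\}$ and $\min\{2u+\frac{2v}{3}-1,u+1\}$, and conjectured that
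\begin{equation}\label{oldconj}
\dim F\ge\min\left\{u+v,\ \frac{5u+v}{3},\ u+1\right\}.
\end{equation}
Xie \cite{xie} proved \eqref{oldconj} for $2u+v\ge3$. Throughout the remaining range $u<v<3-2u$, the bound \eqref{circlebound} is strictly larger than \eqref{oldconj}.

Our main theorem allows any number of parameters and jets of any order. Fix $n\ge2$ and $1\le k<n$. For $f\in C^n([0,1])$ put
\[
\|f\|=\max_{i\le n}\|f^{(i)}\|_\infty,\qquad J^kf(\theta)=\big(\theta,f(\theta),\dots,f^{(k-1)}(\theta)\big).
\]

\begin{definition}\label{transversal}
A family $\cF\subseteq C^n([0,1])$ is $n$-transversal with constant $L\ge1$ if
\[
\|f\|\le L,\qquad \|f-g\|\le L\max_{i<n}\big|f^{(i)}(\theta)-g^{(i)}(\theta)\big|
\]
for all $f,g\in\cF$ and $\theta\in[0,1]$. A set $F\subseteq\R^{k+1}$ is a $(u,v)$-Furstenberg set of rank $k$ for $\cF$ if there are $E\subseteq\cF$ with $\dim E\ge v$, and sets $\Theta_f\subseteq[0,1]$ with $\dim\Theta_f\ge u$, such that $J^kf(\Theta_f)\subseteq F$ for all $f\in E$. It has regular fibres if each $\Theta_f$ can be chosen with Hausdorff and packing dimension $u$.
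\end{definition}

The families with $n=2$ are those studied in \cite{OPY}. For $0<u\le1$ and $0<v\le n$, there is a unique $\lambda\in[0,1+(n-1)u]$ such that the numbers
\begin{equation}\label{profile}
p_i=\min\{1,\max\{0,\lambda-iu\}\},\qquad 0\le i<n,
\end{equation}
have sum $v$. Define
\[
S_k(u,v)=p_0+\dots+p_{k-1}.
\]

\begin{theorem}\label{main}
Let $0<u\le1$ and $0<v\le n$, and let $F$ be a $(u,v)$-Furstenberg set of rank $k$ for an $n$-transversal family. If $F$ has regular fibres, then
\begin{equation}\label{mainbound}
\dim F\ge u+S_k(u,v).
\end{equation}
Without any regularity assumption,
\begin{equation}\label{kaufmanbound}
\dim F\ge u+\min\{v,ku\}.
\end{equation}
\end{theorem}

For example,
\begin{equation}\label{Sone}
S_1(u,v)=\min\left\{1,\ \min_{1\le j\le n}\left(\frac vj+\frac{(j-1)u}{2}\right)\right\},
\end{equation}
and
\[
S_k(u,v)=\frac{kv}{n}+\frac{k(n-k)}{2}\,u\qquad\text{if }\ \binom n2u\le v\le n-\binom n2u.
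\]
For lines ($n=2$, $k=1$), \eqref{mainbound} holds for all fibres. Orponen and Shmerkin \cite{OS} proved this for regular families of lines, and Ren and Wang \cite{RW} proved it in general. In Theorem~\ref{main} the regularity is imposed on the one-dimensional sets $\Theta_f$, and the family $E$ is arbitrary.

In Section~\ref{sharpness} we show that the discretised form of \eqref{mainbound} is sharp for all $n,k,u,v$, and that no larger bound can hold for general Furstenberg sets. The examples for the second statement have fibres which are regular only along a sequence of scales, so we do not claim that \eqref{mainbound} is attained by sets with regular fibres. We also do not prove \eqref{oldconj} for general fibres.

\subsection{Description of the approach}
Choose an incident pair $(f,\theta)$ at random. Let $H(r,a)$ be the normalised entropy of the data consisting of $\theta$ to precision $\delta^r$ and each derivative $f^{(i)}$ to precision $\delta^{a_i}$. This is well behaved when the gaps $a_i-a_{i+1}$ are at most $r$. In the limit $\delta\to0$ it is a submodular Lipschitz function. Limiting branching functions of this kind were used for point--line pairs by Cohen, Pohoata and Zakharov \cite{CPZ}, and submodularity for boxes adapted to a flag underlies the multislicing theorem of B\'enard and He \cite{BH}.

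Where one gap $a_i-a_{i+1}$ equals $r$, the graphs of the functions $f^{(i)}$ rescale to lines. The planar theorem of \cite{RW} then says, roughly, that
\[
\partial_{a_{i+1}}H>0\quad\Longrightarrow\quad \partial_{a_i}H\ge\min\{1,\partial_{a_{i+1}}H+u\}.
\]
This accounts for the steps of size $u$ in \eqref{profile}. By repeated blow-ups, we chain these inequalities along a block of consecutive gaps equal to $r$.

To treat an arbitrary family of curves, we minimise $H(1,a)-p\cdot a$. Minimality gives the lower bound on a derivative that is needed to start the chain, and submodularity preserves this bound along a path descending to $r=0$. We minimise only over those $a$ whose gaps first increase and then decrease. This class is large enough to allow the variations we need, and small enough that only one block occurs at each point of the path. The planar theorem is the only incidence estimate used.

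\subsection{Connection to restricted families of projections}
Let $\gamma\colon[0,1]\to\R^n$ be a $C^n$ curve such that $\det(\gamma,\gamma',\dots,\gamma^{(n-1)})$ never vanishes. Let $\pi^k_\theta$ be the orthogonal projection onto the span of $\gamma(\theta),\dots,\gamma^{(k-1)}(\theta)$. A finite Borel measure $\nu$ has \emph{exact dimension} $u$ if $\log\nu(B(\theta,\rho))/\log\rho\to u$ as $\rho\to0$, for $\nu$-a.e.~$\theta$.

\begin{theorem}\label{projection}
Let $A\subseteq\R^n$ be a Borel set with $\dim A=v>0$. If $\nu$ is a measure on $[0,1]$ of exact dimension $u>0$, then
\begin{equation}\label{projbound}
\dim\pi^k_\theta(A)\ge S_k(u,v)\qquad\text{for $\nu$-a.e.~}\theta.
\end{equation}
Moreover, for $0<s\le\min\{v,k\}$,
\begin{equation}\label{projkaufman}
\dim\{\theta\in[0,1]:\dim\pi^k_\theta(A)<s\}\le s/k.
\end{equation}
\end{theorem}

Since $S_k(1,v)=\min\{v,k\}$, the case of Lebesgue measure is the restricted projection theorem of Gan, Guo and Wang \cite{GGW}. For $k=1$, \eqref{projkaufman} goes back to Pramanik, Yang and Zahl \cite{PYZ} in $\R^3$; see also \cite{zahl}. Other exceptional set estimates in $\R^3$ are in \cite{GGM,GGGHMW}. One consequence of \eqref{projbound} is that $\dim\pi^1_\theta(A)=1$ for $\nu$-a.e.~$\theta$ as soon as $\dim A\ge1+\frac1{2u}$, whatever the value of $n$.

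Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} obtain the full conclusion of Marstrand's theorem for measures on the Grassmannian that are locally spread out away from Schubert cycles. That hypothesis is of a different kind: an exact dimensional measure may have long gaps between scales, and our measures lie on a single curve.

It is natural to expect that, at least for smooth curves, only the Hausdorff dimension of the set of parameters matters. For $n=3$ and $k=1$, the following would strengthen the exceptional set conjecture of \cite{GHORT}.

\begin{conjecture}\label{conj}
If $\gamma$ is smooth and $A\subseteq\R^n$ is a Borel set with $\dim A=v>0$, then $\dim\{\theta:\dim\pi^k_\theta(A)<S_k(u,v)\}\le u$ for all $0<u\le1$.
\end{conjecture}

\subsection{Notation}
We write $\dim$ for Hausdorff dimension, $\cH^s_\infty$ for Hausdorff content, $|X|_\rho$ for the $\rho$-covering number of $X$, and $B_\rho$ for an arbitrary ball of radius $\rho$. Inequalities between vectors are coordinatewise, and $z\vee z'$ is the coordinatewise maximum. A transversal family carries the metric $\|f-g\|$, and $f\mapsto(f^{(i)}(0))_{i<n}$ is a bi-Lipschitz embedding of it in $\R^n$.

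We use the following \emph{discrete Frostman lemma} \cite[Lemma~2.13]{FO}, whose proof is the same in every dimension. If $X\subseteq\R^d$ is bounded, $\cH^s_\infty(X)\ge\kappa$ and $0<\delta<1$, then there is a finite set $X'\subseteq X$ with $|X'|\gtrsim\kappa\delta^{-s}$ and $|X'\cap B_\rho|\lesssim(\rho/\delta)^s$ for all $\rho\ge\delta$.

The \emph{gaps} of $a=(a_0,\dots,a_{n-1})$ are $g_i=a_i-a_{i+1}$, for $0\le i\le n-2$. Let $\cU$ be the compact set of those $a\in[0,1]^n$ whose gaps are nonnegative and unimodal, meaning that $g_0\le\dots\le g_d\ge\dots\ge g_{n-2}$ for some $d$. It contains the vector $a^{(k)}$ consisting of $k$ ones followed by $n-k$ zeros.

\subsection{Outline}
Section~\ref{discrete} contains the discretised theorem and its proof. Theorems~\ref{circles}, \ref{main} and \ref{projection} are deduced from it in Section~\ref{conversion}. The examples are in Section~\ref{sharpness}.

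\section{Discretised bounds}\label{discrete}

\begin{theorem}\label{discretised}
Let $0<u\le1$, $0<v\le n$ and $a\in\cU$. Let $p\in[0,1]^n$ satisfy
\[
p_0+\dots+p_{n-1}\le v,\qquad p_i\le p_{i+1}+u\quad(0\le i\le n-2).
\]
For every $\epsilon>0$ there are $\eta,\delta_0>0$ such that the following holds for $0<\delta<\delta_0$.

Let $P$ be a finite $n$-transversal family with constant $L\le\delta^{-\eta}$. For $f\in P$ let $\Theta_f\subseteq[0,1]$ be finite, and put $\Omega=\{(f,\theta):f\in P,\ \theta\in\Theta_f\}$. Suppose that, for all $\rho\ge\delta$ and $f\in P$,
\begin{equation}\label{hyp}
|P\cap B_\rho|\le\delta^{-\eta}\Big(\frac\rho\delta\Big)^v,\qquad
|\Theta_f\cap B_\rho|\le\delta^{-\eta}\Big(\frac\rho\delta\Big)^u,\qquad
|\Omega|\ge\delta^{\eta-u-v}.
\end{equation}
Suppose also that at least one of the following holds:
\begin{itemize}
\item[(R)] $|\Theta_f|_\rho\le\delta^{-\eta}\rho^{-u}$ for all $f\in P$ and $\delta\le\rho\le1$;
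\item[(K)] $p_i\le u$ for all $i$.
\end{itemize}
Then at least $\delta^{\epsilon-u-p\cdot a}$ axis-parallel boxes of dimensions $\delta\times\delta^{a_0}\times\dots\times\delta^{a_{n-1}}$ are needed to cover $\{J^nf(\theta):(f,\theta)\in\Omega\}$.
\end{theorem}

The proof takes up the rest of this section. Replacing each $p_i$ by $(1-\kappa)p_i+\kappa\min\{u,v/n\}$, with $\kappa>0$ small, preserves all the hypotheses on $p$. So we may assume that every $p_i$ is positive.

Suppose that the theorem fails. Then, for some fixed $\epsilon$, there is a sequence of counterexamples with $\eta\to0$ and $\delta\to0$. The notation $o(1)$ refers to this sequence. In particular $L=\delta^{-o(1)}$, $|P|\le\delta^{-v-o(1)}$ and $|\Omega|=\delta^{-u-v+o(1)}$.

\subsection{A limiting entropy function}
For $y\in\R$ and $x\in[0,1]$, let $[y]_x$ be the left endpoint of the half-open dyadic interval which contains $y$ and has length in $(\delta^x/2,\delta^x]$. Let
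\[
\cD=\{(r,a)\in[0,1]\times[0,1]^n:\ 0\le a_i-a_{i+1}\le r\ \text{ for }0\le i\le n-2\}.
\]
This is a rational polytope, and it is closed under $\vee$. Denote the coordinate vectors by $e_*$ (for $r$) and $e_0,\dots,e_{n-1}$. For $z=(r,a)\in\cD$ define a function on $\Omega$ by
\[
Y_z(f,\theta)=\Big([\theta]_r,\ \big[f([\theta]_r)\big]_{a_0},\ \dots,\ \big[f^{(n-1)}([\theta]_r)\big]_{a_{n-1}}\Big).
\]
Its nonempty level sets will be called \emph{$z$-cells}.

We first make the cells uniform. Enumerate the rational points of $\cD$ as $z_1,z_2,\dots$, and let $N=\lfloor(\log(1/\delta))^{1/2}\rfloor$ and $M=(1+\log_2|\Omega|)^N=\delta^{-o(1)}$. By pigeonholing, there are numbers $m_1,\dots,m_N$ and a set $\Omega_1\subseteq\Omega$ with $|\Omega_1|\ge|\Omega|/M$, such that every $z_i$-cell meeting $\Omega_1$ has between $m_i$ and $2m_i$ elements. There are at most $|\Omega|/m_i$ such cells. Repeatedly delete from $\Omega_1$ the contents of any $z_i$-cell, $i\le N$, in which fewer than $m_i/(2NM)$ elements remain. In total this removes at most half of $\Omega_1$.

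Replace $\Omega$ by what is left. We still have a sequence of counterexamples, and for each rational $z$ all $z$-cells now have the same size up to a factor $\delta^{-o(1)}$. Give $\Omega$ the uniform probability measure, and let $\Ent$ denote Shannon entropy divided by $\log(1/\delta)$.

\begin{lemma}\label{entropy}
Along a subsequence, the limits
\[
H(z)=\lim\Ent(Y_z),\qquad h(r)=\lim\Ent([\theta]_r\mid f)
\]
exist for all $z\in\cD$ and $r\in[0,1]$. The following hold whenever the points involved lie in $\cD$ and $s\ge0$.
\begin{itemize}
\item[(H1)] $H$ is nondecreasing, and $1$-Lipschitz for the $\ell^1$ norm.
\item[(H2)] If $z\le z'$ have the same coordinate $a_j$, then
\[
H(z'+se_j)-H(z')\le H(z+se_j)-H(z).
\]
\item[(H3)] $H(r+s,a)-H(r,a)\ge h(r+s)-h(r)$.
\end{itemize}
The function $h$ is nondecreasing and $1$-Lipschitz with $h(0)=0$, and
\begin{equation}\label{initial}
H(0,(b,\dots,b))\ge vb,\qquad h(r)\ge ur\qquad(b,r\in[0,1]).
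\end{equation}
If \textup{(R)} holds, then $h(r)=ur$.
\end{lemma}

\begin{proof}
Let $(r,a)\in\cD$ and let $g$ be the difference of two members of $P$. Suppose that $|g^{(i)}(\theta)|\le\delta^{a_i}$ for all $i<n$, at some point $\theta$. Transversality gives $\|g\|\le L\delta^{a_{n-1}}$. Since $a_j+(j-i)r\ge a_i$ for $j\ge i$, Taylor's theorem gives
\begin{equation}\label{taylor}
|g^{(i)}(\theta')|\lesssim L\delta^{a_i}\qquad(i<n,\ |\theta'-\theta|\le\delta^r).
\end{equation}
Thus the point of evaluation can be moved by $\delta^r$ at the cost of a factor $O(L)$ in each coordinate. This has three consequences. If $z\le z'$, then a $z'$-cell meets $O(L^n)$ many $z$-cells. If $z\le z'$, then a $z$-cell meets $O(L^n\delta^{-\|z'-z\|_1})$ many $z'$-cells. For any $z$ and $z'$, the intersection of a $z$-cell and a $z'$-cell meets $O(L^n)$ many $(z\vee z')$-cells.

The first two statements give (H1) for $\Ent(Y_z)$ with a uniform error $o(1)$; two arbitrary points are compared through $z\vee z'$. The corresponding properties of $\Ent([\theta]_r\mid f)$ are immediate. A subsequence along which there is convergence at rational points therefore converges everywhere.

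In (H2) we have $z'+se_j=z'\vee(z+se_j)$. So the two sides are the limits of $\Ent(Y_{z+se_j}\mid Y_{z'})$ and $\Ent(Y_{z+se_j}\mid Y_z)$, and the inequality follows from $\Ent(Y_z\mid Y_{z'})=o(1)$. For (H3), note that $Y_{(r,a)}$ is a function of $(f,[\theta]_r)$. Hence
\begin{align*}
\Ent(Y_{(r+s,a)})-\Ent(Y_{(r,a)})+o(1)&\ge\Ent([\theta]_{r+s}\mid Y_{(r,a)})\\
&\ge\Ent([\theta]_{r+s}\mid f,[\theta]_r),
\end{align*}
and the last quantity tends to $h(r+s)-h(r)$.

By \eqref{hyp} and transversality, a $(0,(b,\dots,b))$-cell has at most $\delta^{-u-v(1-b)-o(1)}$ elements. This gives the first part of \eqref{initial}. For the second,
\begin{align*}
u+v-o(1)\le\Ent(f,\theta)&=\Ent(f)+\Ent([\theta]_r\mid f)+\Ent(\theta\mid f,[\theta]_r)\\
&\le v+\Ent([\theta]_r\mid f)+u(1-r)+o(1).
\end{align*}
Finally, (R) gives $h(r)\le ur$.
\end{proof}

By uniformity, for each rational $z\in\cD$,
\begin{equation}\label{uniform}
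\text{there are $\delta^{-H(z)+o(1)}$ many $z$-cells, each of probability $\delta^{H(z)+o(1)}$.}
\end{equation}
The pairs whose jets lie in one of the boxes in Theorem~\ref{discretised} occupy $O(L^n)$ many $(1,a)$-cells. So the vector $a$ in the theorem satisfies $H(1,a)\le u+p\cdot a-\epsilon$. We will reach a contradiction by proving that
\begin{equation}\label{goal}
H(1,a)\ge u+p\cdot a\qquad\text{for all }a\in\cU.
\end{equation}

\subsection{Consecutive derivatives via the planar Furstenberg theorem}
For $0<w\le1$ and $0<t\le2$ put $R(w,t)=w+\min\{t,\frac{w+t}{2},1\}$.

\begin{theorem}[Ren and Wang {\cite[Theorem~4.1]{RW}}]\label{renwang}
For every $\varepsilon>0$ there is $\eta_0=\eta_0(\varepsilon,w,t)>0$ such that the following holds for all sufficiently small $\Delta$. Let $\mu$ be a finitely supported probability measure on $[-1,1]^2$, and for each $(\alpha,\beta)\in\supp\mu$ let $\nu_{\alpha,\beta}$ be a finitely supported probability measure on $[0,1]$. Suppose that
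\[
\mu(B_\rho)\le\Delta^{-\eta_0}\rho^t,\qquad\nu_{\alpha,\beta}(B_\rho)\le\Delta^{-\eta_0}\rho^w\qquad(\Delta\le\rho\le1).
\]
Then
\[
\big|\{(x,\alpha x+\beta):(\alpha,\beta)\in\supp\mu,\ x\in\supp\nu_{\alpha,\beta}\}\big|_\Delta\ge\Delta^{\varepsilon-R(w,t)}.
\]
\end{theorem}

The statement in \cite{RW} is the point--line dual of this one, with sets in place of measures. One passes to sets by applying the discrete Frostman lemma to the $\Delta$-neighbourhoods of the supports.

\begin{lemma}\label{planar}
The following holds whenever the points involved lie in $\cD$ and $\ell\le r$.
\begin{itemize}
\item[(H4)] Let $z=(r,a)$ with $a_i-a_{i+1}=r$. Let $\ell>0$, $e=e_i+e_{i+1}$ and $\eta_1=\eta_0(\varepsilon,w,t)/4$. Suppose that, for all $0\le\tau\le\ell$,
\begin{align*}
H(z+\tau e)-H(z)&>t\tau-\eta_1\ell,\\
H(z+\ell e+\tau e_*)-H(z+\ell e)&>w\tau-\eta_1\ell.
\end{align*}
Then $H(z+\ell e_*+\ell e_i)-H(z)\ge\ell\,(R(w,t)-\varepsilon)$.
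\end{itemize}
\end{lemma}

\begin{proof}
The permitted pairs $(z,\ell)$ are described by rational linear conditions, the hypotheses are open, and the conclusion is closed. So we may assume that $z$ and $\ell$ are rational. Put $\Delta=\delta^\ell$ and $z'=z+\ell e_*+\ell e_i$.

Fix a $z$-cell $Q$. Let $\theta_0$ be the common value of $[\theta]_r$ on $Q$, and let $f_0$ be a function occurring in $Q$. For $(f,\theta)\in Q$ write $g=f-f_0$ and
\[
\alpha=\delta^{-a_{i+1}}g^{(i+1)}(\theta_0),\qquad\beta=\delta^{-a_i}g^{(i)}(\theta_0),\qquad x=\delta^{-r}(\theta-\theta_0).
\]
Let $\mu$ be the law of $(\alpha,\beta)\in[-1,1]^2$ conditional on $Q$. The value of $(\alpha,\beta)$ determines a $(z+\ell e)$-cell $Q'\subseteq Q$, on which $(\alpha,\beta)$ varies by $O(\Delta)$. Let $\nu_{\alpha,\beta}$ be the law of $x\in[0,1]$ conditional on $Q'$.

The part of $Q$ where $(\alpha,\beta)\in B_{\delta^\tau}$ meets $O(1)$ many $(z+\tau e)$-cells. By \eqref{taylor}, the part of $Q'$ where $x\in B_{\delta^\tau}$ meets $O(L^n)$ many $(z+\ell e+\tau e_*)$-cells. Apply \eqref{uniform} and the hypotheses for finitely many rational $\tau$, spaced at most $\eta_1\ell$ apart. It follows that, far enough along the sequence and for every $Q$, the measures $\mu$ and $\nu_{\alpha,\beta}$ satisfy the assumptions of Theorem~\ref{renwang}. Hence the set of values of $(x,\alpha x+\beta)$ on $Q$ has $\Delta$-covering number $\gtrsim\Delta^{\varepsilon-R(w,t)}$.

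We claim that, with $\theta'=[\theta]_{r+\ell}$,
\begin{equation}\label{linearise}
\delta^{-a_i}g^{(i)}(\theta')=\alpha x+\beta+O(L\Delta).
\end{equation}
The error in the first order expansion of $g^{(i)}$ at $\theta_0$ is at most $\delta^{2r}\sup_{[\theta_0,\theta']}|g^{(i+2)}|$. If $i+2<n$, this is $O(L\delta^{a_{i+2}+2r})$ by \eqref{taylor}, and $a_{i+2}+2r\ge a_i+\ell$ because $z+\ell e\in\cD$. If $i+2=n$, it is at most $L\delta^{a_{n-1}+2r}=L\delta^{a_i+r}$, and $r\ge\ell$. This proves \eqref{linearise}.

By \eqref{linearise}, on the intersection of $Q$ with a $z'$-cell the point $(x,\alpha x+\beta)$ varies by $O(L\Delta)$. So $Q$ meets at least $\Delta^{\varepsilon-R(w,t)+o(1)}$ many $z'$-cells. Each $z'$-cell meets $O(L^n)$ of the cells $Q$. Summing over $Q$ and using \eqref{uniform} gives the conclusion.
\end{proof}

\subsection{Blocks of derivatives via blow-ups}
For $m\ge0$ let
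\[
\cC_m=\{(r,a_0,\dots,a_m)\in\R^{m+2}:a_i-a_{i+1}\le r\ \text{ for }0\le i<m\},
\]
and let
\[
z_m(r,b)=(r,\ b+mr,\ \dots,\ b+r,\ b).
\]
The convex cone $\cC_m$ is invariant under translation by each point $z_m(r,b)$. Call a function $K$ on a relatively open set $U\subseteq\cC_m$ \emph{admissible} if it satisfies (H1), (H2) and (H4) whenever the points involved lie in $U$. Here we do not impose $\ell\le r$.

A \emph{tangent} of $K$ at $z=z_m(r,b)\in U$ is a locally uniform limit on $\cC_m$ of the functions $\zeta\mapsto(K(z+s\zeta)-K(z))/s$, along a sequence $s\downarrow0$. Admissible functions have tangents, by the Arzel\`a--Ascoli theorem. These tangents are admissible on $\cC_m$, since the three properties are invariant under the rescaling and the hypotheses of (H4) are strict inequalities on a compact interval.

\begin{proposition}\label{block}
Let $K$ be admissible on $U\subseteq\cC_m$. Let $h$ and $\phi$ be Lipschitz functions such that, for $z=(r,a)$ and $s\ge0$,
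\begin{equation}\label{minorants}
\begin{aligned}
K(z+se_*)-K(z)&\ge h(r+s)-h(r),\\
K(z+se_m)-K(z)&\ge\phi(a_m+s)-\phi(a_m),
\end{aligned}
\end{equation}
whenever the points lie in $U$. Let $0<c_0\le1$ and $G=K\circ z_m$. Then, at almost every $(r,b)\in z_m^{-1}(U)$ with $w:=h'(r)>0$ and $\phi'(b)\ge c_0$,
\[
\partial_bG\ge\sum_{l=0}^m\min\{1,c_0+lw\},\qquad
\partial_rG\ge w+\sum_{l=1}^ml\min\{1,c_0+lw\}.
\]
\end{proposition}

\begin{proof}
We use induction on $m$. The case $m=0$ is immediate from \eqref{minorants}, so let $m\ge1$.

\emph{Step 1: typical tangents are linear in the last variable.} Write points as $(y,b)$, where $b$ is the last coordinate. For each rational $y$, the function $K(y,\cdot)$ is Lipschitz. So for almost every $b$, the derivative $\psi(y)=\partial_bK(y,b)$ exists for all $y$ in the set
\[
\mathcal Y=\{y\in\mathbb Q^{m+1}:(y,b)\text{ is in the interior of $U$ in }\R^{m+2}\}.
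\]
Fix such a $b$. By (H1) and (H2), $\psi\colon\mathcal Y\to[0,1]$ is nonincreasing. Write $z_m(r,b)=(y(r),b)$, and let $y\prec y'$ mean strict inequality in every coordinate. When $z_m(r,b)\in U$, put
\[
\psi^-(r)=\inf_{y\in\mathcal Y,\ y\prec y(r)}\psi(y),\qquad
\psi^+(r)=\sup_{y\in\mathcal Y,\ y\succ y(r)}\psi(y).
\]
Every coordinate of $y(r)$ increases strictly with $r$, and each such $y(r)$ is in the closure of $\mathcal Y$. Hence these sets are nonempty, and $\psi^-(r)\ge\psi^+(r)\ge\psi^-(r')$ for $r<r'$. It follows that $\psi^-(r)=\psi^+(r)$ for all but countably many $r$.

The set where the conclusion of the proposition fails is measurable. By the theorems of Fubini and Rademacher, it therefore suffices to consider a point $(r,b)$ with $b$ as above, at which $\psi^-(r)=\psi^+(r)=:c$, the function $G$ is differentiable, $w=h'(r)>0$ and $\phi'(b)\ge c_0$. Let $K_\infty$ be a tangent of $K$ at $z_m(r,b)$.

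Take $y^\pm\in\mathcal Y$ with $y^-\prec y(r)\prec y^+$. By (H2), near $z_m(r,b)$ each increment of $K$ in the last variable lies between the corresponding increments of $K(y^+,\cdot)$ and $K(y^-,\cdot)$. These two functions are differentiable at $b$. So all difference quotients of $K_\infty$ in the last variable lie in $[\psi(y^+),\psi(y^-)]$. Since $y^\pm$ were arbitrary, they all equal $c$. Thus
\begin{equation}\label{split}
K_\infty(y,a_m)=\widetilde K(y)+ca_m
\end{equation}
for a function $\widetilde K$ on $\cC_{m-1}$. This function is admissible, because any bounded subset of $\cC_{m-1}$ embeds in $\cC_m$ on appending a large constant $a_m$. By \eqref{minorants}, $c\ge c_0$, and all difference quotients of $\widetilde K$ in the direction $e_*$ are at least $w$.

\emph{Step 2: the gain in the next variable.} Let $y=(r',a_0,\dots,a_{m-1})$ be an interior point of $\cC_{m-1}$ at which $\widetilde K$ is differentiable. Let $q\in[w,1]$ and $c'\in[0,1]$ be its derivatives there in the directions $e_*$ and $e_{m-1}$. Apply (H4) to $K_\infty$ at $(y,a_{m-1}-r')$, with $i=m-1$ and with $(q,c+c')$ in place of $(w,t)$. For each $\varepsilon>0$, the hypotheses hold for all small $\ell$, by differentiability and \eqref{split}. Letting $\ell\to0$ and then $\varepsilon\to0$ gives $q+c'\ge R(q,c+c')$, that is,
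\[
c'\ge\min\left\{c+c',\ \frac{q+c+c'}{2},\ 1\right\}.
\]
Since $c>0$, this forces
\[
c'\ge\min\{1,c+q\}\ge c_1:=\min\{1,c_0+w\}.
\]
This holds almost everywhere, and $\widetilde K$ is Lipschitz on a convex set with nonempty interior. So all difference quotients of $\widetilde K$ in the direction $e_{m-1}$ are at least $c_1$.

\emph{Step 3: induction.} We have $z_m(r',b')=(z_{m-1}(r',b'+r'),b')$. With $\widetilde G=\widetilde K\circ z_{m-1}$, \eqref{split} therefore gives
\[
r'\,\partial_rG(r,b)+b'\,\partial_bG(r,b)=\widetilde G(r',b'+r')+cb'\qquad(r',b'\in\R).
\]
So $\widetilde G$ is linear, and
\[
\partial_bG(r,b)=c+\partial_b\widetilde G,\qquad\partial_rG(r,b)=\partial_r\widetilde G+\partial_b\widetilde G.
\]
Apply the induction hypothesis to $\widetilde K$, with $c_1$ in place of $c_0$ and with linear functions of slopes $w$ and $c_1$ in place of $h$ and $\phi$. Since $\min\{1,c_1+lw\}=\min\{1,c_0+(l+1)w\}$, we obtain
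\[
\partial_b\widetilde G\ge\sum_{l=1}^m\min\{1,c_0+lw\},\qquad
\partial_r\widetilde G\ge w+\sum_{l=1}^m(l-1)\min\{1,c_0+lw\}.
\]
Substituting these, and using $c\ge c_0$, proves both inequalities.
\end{proof}

\subsection{Descent from a minimiser}
\begin{proof}[Proof of \eqref{goal}, and hence of Theorem~\ref{discretised}]
Let $a^*$ minimise $H(1,a)-p\cdot a$ over $\cU$, and let $g_i$ denote its gaps. For $0\le r\le1$ define
\[
a_{n-1}(r)=a^*_{n-1},\qquad a_i(r)=\min\{a_i^*,\ a_{i+1}(r)+r\}\quad(i<n-1).
\]
Then $(r,a(r))$ is a nondecreasing, piecewise linear path in $\cD$. We have $a(1)=a^*$, and all coordinates of $a(0)$ are equal. Put
\[
\Phi(r)=H(r,a(r))-p\cdot a(r).
\]
This function is Lipschitz, and $\Phi(0)\ge0$ by \eqref{initial}. We must show that $\Phi(1)\ge u$. For $r>\max_ig_i$ we have $a(r)=a^*$, so $\Phi'\ge h'$ almost everywhere there, by (H3).

Now let $0<r<\max_ig_i$, and exclude the finitely many values $(a^*_i-a^*_{i'})/(i'-i)$ with $i<i'$. Let $j$ be the largest index with $g_{j-1}>r$. By unimodality, the numbers $g_{j-1}-r,\ g_{j-2}-r,\dots$ are positive up to some point and negative from then on. Their partial sums are $a^*_{j-l}-a^*_j-lr$. So these sums are positive exactly when $1\le l\le m$, for some $m=m(r)$ with $1\le m\le j$. If $m<j$, then $g_i<r$ for all $i<j-m$. The recursion now gives
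\begin{equation}\label{path}
a_{j-l}(r)=a_j^*+lr<a^*_{j-l}\quad(1\le l\le m),\qquad a_i(r)=a_i^*\quad\text{for all other }i.
\end{equation}
Thus $a(r)$ has one block of $m$ consecutive gaps equal to $r$. Its other gaps are smaller than $r$, and the gap just before the block, if there is one, is positive. The numbers $j$ and $m$ are locally constant in $r$.

Increasing $a^*_j$ by a small $s>0$ replaces $g_{j-1}$ by $g_{j-1}-s$ and, if $j<n-1$, replaces $g_j$ by $g_j+s$. In the latter case $g_{j-1}>g_j\ge g_{j+1}\ge\cdots$. In both cases the gaps remain nonnegative and unimodal, so $a^*+se_j\in\cU$. Define
\[
\phi(b)=H\big(1,a^*+(b-a_j^*)e_j\big).
\]
By minimality, $\phi(a_j^*+s)-\phi(a_j^*)\ge p_js$ for all small $s>0$. Therefore
\begin{equation}\label{seed}
\{b:\phi'(b)\ge p_j\}\ \text{ has positive measure in every interval }(a_j^*,a_j^*+s).
\end{equation}

Let $U$ consist of the points of $\cC_m$ which lie in a small open ball around $z_m(r,a_j^*)$ and have last coordinate greater than $a_j^*$. Put the last $m+1$ coordinates of such a point in positions $j-m,\dots,j$, and take the other positions from $a^*$. If the ball is small enough, then \eqref{path} and the description of the gaps show that the resulting point lies in $\cD$. They also show that each of its coordinates, other than $a_j$, is at most the corresponding coordinate of $(1,a^*)$.

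Let $K$ be the function on $U$ obtained by restricting $H$ in this way. It is admissible by Lemmas~\ref{entropy} and~\ref{planar}; the condition $\ell\le r$ is automatic when the ball is small. It satisfies \eqref{minorants} with the present $h$ and $\phi$, by (H3) and (H2).

Apply Proposition~\ref{block} with $c_0=p_j>0$. Where $h'=0$, use instead the bound $\partial_rG\ge0$, which follows from (H1). Integrate the bound for $\partial_rG$ over any short interval near $r$, and let $b\downarrow a_j^*$ through values for which it holds almost everywhere. Such values exist by \eqref{seed} and Fubini's theorem. By continuity of $H$, we obtain the same integrated bound along the path $(r,a(r))$. Since $\frac{d}{dr}\,p\cdot a(r)=\sum_{l=1}^mlp_{j-l}$, we conclude that
\begin{equation}\label{derivative}
\Phi'(r)\ge h'(r)+\sum_{l=1}^{m(r)}l\Big(\mathbf 1_{\{h'(r)>0\}}\min\{1,p_j+lh'(r)\}-p_{j-l}\Big)
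\end{equation}
for almost every $r\in[0,1]$. Here $m(r)=0$ for $r>\max_ig_i$.

If (R) holds, then $h'=u$. Since $p_{j-l}\le\min\{1,p_j+lu\}$, every term of the sum in \eqref{derivative} is nonnegative. So $\Phi(1)\ge u$.

If (K) holds, then \eqref{derivative} and $0\le h'\le1$ give
\[
\Phi'\ge h'+W(h'-u),\qquad W(r)=\tfrac12m(r)(m(r)+1).
\]
By \eqref{path}, $m(r)$ is the number of indices $i$ with $a_i(r)<a_i^*$, so it is nonincreasing in $r$. Thus $W$ agrees almost everywhere with a nonnegative combination of indicator functions of intervals $[0,r]$. Since $h(r)\ge ur$, we get $\int_0^1W(h'-u)\ge0$, and hence $\Phi(1)\ge h(1)\ge u$.
\end{proof}

\section{Converting discretised bounds to lower bounds for dimension}\label{conversion}
We apply Theorem~\ref{discretised} with $a=a^{(k)}$. For \eqref{mainbound} and \eqref{projbound} we take $p$ from \eqref{profile} and use (R), so that $p\cdot a=S_k(u,v)$. For \eqref{kaufmanbound} and \eqref{projkaufman} we take $p_i=\min\{u,v/k\}$ for $i<k$ and $p_i=0$ otherwise, and use (K), so that $p\cdot a=\min\{v,ku\}$. Given $\epsilon>0$, let $\eta<\min\{u,v\}$ be as in Theorem~\ref{discretised}, and put $u'=u-\eta/4$ and $v'=v-\eta/4$. Note that $\eta$ does not depend on the family of curves.

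\begin{proof}[Proof of Theorem~\ref{main}]
A set of packing dimension $u$ is a countable union of sets of upper box dimension less than $u+\eta/2$. By countable stability of Hausdorff dimension, we may therefore shrink $E$ and the sets $\Theta_f$ so that, for one constant $C$,
\begin{equation}\label{contents}
\cH^{v'}_\infty(E)\ge1/C,\qquad\cH^{u'}_\infty(\Theta_f)\ge1/C\quad(f\in E).
\end{equation}
In the case of regular fibres we also arrange that $|\Theta_f|_\rho\le C\rho^{-u-\eta/2}$ for $0<\rho\le1$.

Let $\sigma>\dim F$ and let $l_0$ be large. Cover $F$ by sets $F_l$, $l\ge l_0$, where $F_l$ is a union of at most $2^{l\sigma}$ dyadic cubes of side $2^{-l}$. We may assume that $\sum_{l\ge l_0}l^{-2}<1/C$. Applying subadditivity of content twice, we find $l\ge l_0$ and $E'\subseteq E$ such that
\[
\cH^{v'}_\infty(E')\ge l^{-2},\qquad\cH^{u'}_\infty\{\theta\in\Theta_f:J^kf(\theta)\in F_l\}\ge l^{-2}\quad(f\in E').
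\]
Apply the discrete Frostman lemma at scale $\delta=2^{-l}$ to these sets. This gives a configuration with $|\Omega|\gtrsim l^{-4}\delta^{-u'-v'}$. For large $l_0$ it satisfies \eqref{hyp}, and it satisfies (R) in the case of regular fibres.

The derivatives of orders $k,\dots,n-1$ are bounded, so the jets $J^nf(\theta)$ of this configuration are covered by $O(\delta^{-\sigma})$ of the boxes in Theorem~\ref{discretised}. Letting $l_0\to\infty$ gives $\sigma\ge u+p\cdot a-\epsilon$. Since $\sigma>\dim F$ and $\epsilon>0$ were arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circles}]
Near any curve and any point on it, and after a rotation in the case of circles, each of the three families consists of graphs $\theta\mapsto g(z,\theta)$, with $z\in\R^3$, $g$ smooth and $\det\partial_z(g,g_\theta,g_{\theta\theta})\ne0$. For cinematic curves this is part of the definition. For circles and sine waves it holds because the parameters are smooth functions of $(\theta,g,g_\theta,g_{\theta\theta})$.

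Restrict $z$ to a small ball and $\theta$ to a small interval, and rescale the interval to $[0,1]$. The resulting family is $3$-transversal, and its parametrisation by $z$ is bi-Lipschitz. Countably many such charts cover all pairs consisting of a curve and a point on it. So, when arranging \eqref{contents}, we can also arrange that all the curves and fibres lie in one chart. The preceding proof gives $\dim F\ge u+S_1(u,v)$ with $n=3$, which is \eqref{circlebound} by \eqref{Sone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projection}]
For \eqref{projkaufman} take $u=s/k$, so that $p\cdot a=s$. In both cases fix $\sigma<p\cdot a$, take $\epsilon=(p\cdot a-\sigma)/2$, and let
\[
Z_\sigma=\{\theta:\dim\pi_\theta^k(A)<\sigma\}.
\]
It suffices to show that $Z_\sigma$ is $\nu$-null in the first case, and that $\dim Z_\sigma\le u$ in the second. Suppose otherwise.

In the second case put $\Theta=Z_\sigma$, so that $\cH^{u'}_\infty(\Theta)>0$. In the first case, for some $\rho_0>0$ the set
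\[
\Theta=\{\theta\in Z_\sigma:\rho^{u+\eta/2}\le\nu(B(\theta,\rho))\le\rho^{u'}\text{ for all }\rho\le\rho_0\}
\]
has positive outer $\nu$-measure. Then again $\cH^{u'}_\infty(\Theta)>0$, and also $|\Theta|_\rho\lesssim\rho^{-u-\eta/2}$.

By Frostman's lemma there is a probability measure $\mu$ with compact support in $A$ and $\mu(B_\rho)\lesssim\rho^{v'}$. The functions $f_x(\theta)=\langle x,\gamma(\theta)\rangle$, for $x\in\supp\mu$, form an $n$-transversal family, and $\|f_x-f_y\|\sim|x-y|$. For fixed $\theta$, the vector $(f_x^{(i)}(\theta))_{i<k}$ is a linear function of $\pi_\theta^k(x)$. So for $\theta\in\Theta$ and large $l_0$, the set of these vectors can be covered by dyadic cubes, with at most $2^{l\sigma}$ cubes of each side length $2^{-l}$, $l\ge l_0$. For some $l=l(\theta)$, the set $A_\theta$ of points $x$ mapped into the cubes of side $2^{-l}$ has $\mu(A_\theta)\ge l^{-2}$.

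By subadditivity, $l(\theta)$ takes a fixed value $l$ on a subset of $\Theta$ of $\cH^{u'}_\infty$-content at least $l^{-2}$. Let $\Theta'$ be the finite subset of it given by the discrete Frostman lemma at scale $\delta=2^{-l}$. Then $l^{-2}\delta^{-u'}\lesssim|\Theta'|\lesssim\delta^{-u}$. The points $x$ that lie in $A_\theta$ for at least $\frac12l^{-2}|\Theta'|$ values $\theta\in\Theta'$ form a set of $\mu$-measure at least $\frac12l^{-2}$, and hence of $\cH^{v'}_\infty$-content $\gtrsim l^{-2}$. Choose $P$ from this set by the discrete Frostman lemma, and let $\Theta_{f_x}=\{\theta\in\Theta':x\in A_\theta\}$.

Then $|\Omega|\gtrsim l^{-6}\delta^{-u'-v'}$, and the hypotheses of Theorem~\ref{discretised} hold for large $l_0$. But the jets are covered by $O(\delta^{-u-\sigma})$ boxes, which contradicts that theorem.
\end{proof}

\section{Sharpness of the exponents}\label{sharpness}
In this section $p$ is given by \eqref{profile}, $\gamma(\theta)=(1,\theta,\dots,\theta^{n-1})$, and $f_x(\theta)=\langle x,\gamma(\theta)\rangle$ for $x\in[0,1]^n$. For $n=3$, the substitution $\theta=\tan(\varphi/2)$, followed by division by $1+\theta^2$, turns these curves into sine waves. So the examples apply to sine waves as well.

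The construction repeats Elekes's grid example for the Szemer\'edi--Trotter theorem at many scales. Almost regular sharp examples for $n=2$ were found by Orponen and Ren \cite{OR}. Lattice examples giving the exponent $\frac v3+u$ for $n=3$ and $k=1$ appear in \cite{GHORT}.

\begin{proposition}\label{discreteexample}
Let $0<u\le1$, $0<v\le n$ and $\eta>0$. For arbitrarily small $\delta$ there are finite sets $A\subseteq[0,1]^n$ and $\Theta\subseteq[0,1]$ such that $P=\{f_x:x\in A\}$ and $\Theta_f=\Theta$ satisfy \eqref{hyp} and \textup{(R)}, while
\begin{equation}\label{smallvalues}
\big|\{f_x^{(i)}(\theta):x\in A,\ \theta\in\Theta\}\big|_\delta\le\delta^{-p_i-\eta}\qquad(0\le i<n).
\end{equation}
In particular, the exponent $u+S_k(u,v)$ given by Theorem~\ref{discretised} for $a=a^{(k)}$ cannot be increased.
\end{proposition}

\begin{proof}
For a set $T$ of positive integers, let $C(T)=\{\sum_{m\in T}\omega_m2^{-m}:\omega_m\in\{0,1\}\}$. Let $q$ be a large integer, let $\delta=2^{-q^2}$, and for $0\le c\le1$ put
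\[
T_c(q)=\{jq+l:\ j,l\in\mathbb Z,\ 0\le j<q,\ 1\le l\le cq\}.
\]
Take $\Theta=C(T_u(q))$ and $A=\prod_{i<n}C(T_{p_i}(q))$. We have $|T_c(q)\cap[1,m]|=cm+O(q)$ for $m\le q^2$. So \eqref{hyp} and (R) hold with $2^{O(q)}$ in place of $\delta^{-\eta}$.

If $p_i=1$, then \eqref{smallvalues} is trivial. If $p_i=0$, then $x_d=0$ for all $d\ge i$, so $f_x^{(i)}=0$. Suppose that $0<p_i<1$. For each $d\ge i$, either $p_d=0$ or $p_d+(d-i)u=p_i$. Multiplying out the binary expansions in
\[
f_x^{(i)}(\theta)=\sum_{d\ge i}\frac{d!}{(d-i)!}\,x_d\,\theta^{d-i}
\]
therefore gives a sum of $O(q^{2n})$ terms $2^{-jq-l}$, with $j\ge0$ and $1\le l\le p_iq$.

The terms with $j\ge q$ contribute $O(q^{2n}\delta)$. For each $j<q$, the terms with that value of $j$ add up to a multiple of $2^{-jq-\lfloor p_iq\rfloor}$ of size $O(q^{2n}2^{-jq})$, so their sum has $O(q^{2n}2^{p_iq})$ possible values. The covering number in \eqref{smallvalues} is thus at most $2^{O(q\log q)}\delta^{-p_i}$.
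\end{proof}

\begin{proposition}
Let $0<u\le1$ and $0<v\le n$. There are compact sets $A\subseteq[0,1]^n$ and $\Theta\subseteq[0,1]$, with $\dim A=v$ and $\dim\Theta=u$, such that for every $k$,
\[
\dim\{J^kf_x(\theta):x\in A,\ \theta\in\Theta\}\le u+S_k(u,v),
\]
and $\dim\pi_\theta^k(A)\le S_k(u,v)$ for all $\theta\in\Theta$.
\end{proposition}

\begin{proof}
Choose positive integers $q_N$, $N\ge0$, with $q_{N-1}^2=o(q_N)$. Put
\[
T_c=\bigcup_{N\ge1}\big(T_c(q_N)\setminus[1,q_{N-1}^2]\big),\qquad\Theta=C(T_u),\qquad A=\prod_{i<n}C(T_{p_i}).
\]
The density of $T_c$ in $[1,q_N^2]$ tends to $c$. If $c>0$, then $T_c$ contains every integer in $(q_{N-1}^2,cq_N]$, and for $cq_N\le m\le q_N^2$,
\[
|T_c\cap[1,m]|\ge m\lfloor cq_N\rfloor/q_N-q_{N-1}^2=(c-o(1))m.
\]
So $T_c$ has lower density $c$, and hence $\dim C(T_c)=c$. This gives $\dim\Theta=u$ and, by the product inequality, $\dim A\ge v$.

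For large $N$ we have $T_c\cap[1,q_N^2]\subseteq T_c(q_N)$. Thus $A$ and $\Theta$ lie within $O(\delta_N)$ of the sets constructed in Proposition~\ref{discreteexample} at scale $\delta_N=2^{-q_N^2}$. It follows that $|A|_{\delta_N}\le\delta_N^{-v-o(1)}$ and $|\Theta|_{\delta_N}\le\delta_N^{-u-o(1)}$, and that the values $f_x^{(i)}(\theta)$ are covered by $\delta_N^{-p_i-o(1)}$ intervals of length $\delta_N$. The first bound gives $\dim A=v$. Taking products of the other covers gives both remaining estimates, since Hausdorff dimension is at most lower box dimension.
\end{proof}

\end{document}
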